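\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ind}{\mathrm{Ind}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
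\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[The approximate Schur lemma]{The approximate Schur lemma characterizes amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every non-amenable discrete group the question of Kazhdan and Yom Din has a negative answer in its original setting, that of operators almost commuting with an irreducible unitary representation. Every such group has a continuum of inequivalent irreducible representations which, up to an arbitrarily small error uniform over the group, are equivalent to one another and to their own multiples. On the way we prove that a group is non-amenable if and only if its regular representation is equivalent, in this approximate sense, to two copies of itself.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

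The following question of Kazhdan and Yom Din is the subject of Glasner's paper \cite{Gl}.

\begin{question}\label{q-KY}
Let a discrete group $G$ act by linear isometries on a Banach space $V$, and let $\del>0$. Suppose that $\al\in V^*$ is a unit vector with $\|g\al-\al\|\le\del/10$ for all $g\in G$. Must there be a $G$-fixed point within distance $\del$ of $\al$?
\end{question}

It arose from their search for an approximate form of Schur's lemma. There $V$ is the space of trace class operators on a Hilbert space $H$, so that $V^*=\Bcal(H)$, and $G$ acts by conjugation through an irreducible representation. The weakest form of such a lemma allows the estimate to depend on the representation.

\begin{question}\label{q-Schur}
Let $\pi$ be an irreducible unitary representation of $G$ and let $\ep>0$. Is there a $\del>0$ such that every contraction $T$ with $\sup_g\|\pi(g)T-T\pi(g)\|\le\del$ is within $\ep$ of a scalar?
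\end{question}

For amenable groups both answers are positive, by averaging. Averaging sometimes works for other groups too.

\begin{exa}\label{exa-PGL}
Let $\pi$ be the representation of $G=PGL_2(\QQ)$ on $\ell_2(\QQ\cup\{\infty\})$, and let $T$ be as in Question \ref{q-Schur}. The stabilizer of $\infty$ is solvable. Averaging $T$ over it gives an operator $T_0$ which satisfies the same hypothesis, with $\|T-T_0\|\le\del$. The stabilizer is $2$-transitive on $\QQ$, so $T_0=a+bE$, where $E$ is the projection onto $\CC\del_\infty$. Conjugating by an element which moves $\infty$ we get $|b|\le\del$. Hence $\|T-a\|\le2\del$.
\end{exa}

Glasner answered Question \ref{q-KY} in the negative for the free group $F_2$. He constructed a separable Rosenthal space $V$ such that $V^*$ has almost fixed unit vectors but no fixed point other than $0$. In an appendix to \cite{Gl}, Monod gave a negative answer for the conjugation action of $F_\infty$ on $\Bcal(\ell_2(F_\infty))$. For $F_\infty$ one also has the path of inequivalent irreducible representations of Pytlik and Szwarc \cite{PS}, which converge uniformly to the regular representation (see \cite[Section 4]{BOT}). Thus for this group $\del$ in Question \ref{q-Schur} cannot be chosen independently of $\pi$.

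For general groups the strongest earlier result comes from OpenAI's solution of Dixmier's problem \cite{O1}. It yields a negative answer to Question \ref{q-KY} for every non-amenable group, acting by conjugation through an infinite multiple of its regular representation $\la$. See Alekseev's account \cite{Al}, in particular Theorem 5.3 there, which records an observation of Dogon. With the solution of Kadison's similarity problem \cite{O3} the multiplicity can be lowered to one. These representations have no irreducible subrepresentations, and the perturbations obtained in \cite{Al} stay in one equivalence class. So they do not decide Question \ref{q-Schur}.

\medskip

To describe our results, write $\pi\approx\sig$ if for every $\del>0$ there is a unitary $u$ with $\sup_g\|u\pi(g)-\sig(g)u\|<\del$.

After preliminaries in Section \ref{sec-prelim} and a construction in Section \ref{sec-proj}, we prove in Section \ref{sec-reg} that \emph{$G$ is non-amenable if and only if $\la\approx\la\oplus\la$}. In fact, for countable non-amenable $G$, every subrepresentation of a countable multiple of $\la$ is related in this way to its own infinite multiple (Theorem \ref{thm-reg}).

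In Section \ref{sec-irr} we show that \emph{the regular representation of a nontrivial countable group is a uniform limit of irreducible representations if and only if the group is non-amenable and ICC} (Theorem \ref{thm-ICC}). Here ICC means that all nontrivial conjugacy classes are infinite.

Section \ref{sec-CE} contains the main result, Theorem \ref{thm-main}:
\begin{quote}
\emph{Every non-amenable discrete group, countable or not, has a continuum of pairwise inequivalent irreducible unitary representations $\pi_s$ such that $\pi_s\approx\pi_t\approx\pi_s\oplus\pi_s$ for all $s,t$.}
\end{quote}
Thus Question \ref{q-Schur} has a positive answer for all irreducible representations of $G$ exactly when $G$ is amenable. Moreover, both conclusions of Glasner's theorem hold for every non-amenable group, on $V^*=\Bcal(H)$, with one action serving all $\del$. Our predual, the trace class, is not a Rosenthal space, and we do not extend that feature of his example.

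Section \ref{sec-proj} builds on the idea of \cite{O1}, as explained in \cite{Al}, of cutting a Markov operator with matrix coefficients into a part with sparse rows and a part with sparse columns. Frames which are almost orthonormal on small sets are used in \cite{O2}. Projections of small trace serve in \cite{O3}, by a different method, to pass from matrix to scalar estimates. No result of these preprints is assumed below. The category argument in the closure of a conjugacy class, in Section \ref{sec-irr}, is modeled on constructions in topological dynamics \cite{FH,GW}.

\section{Almost invariant operators}\label{sec-prelim}

Groups are discrete and representations are unitary, on complex Hilbert spaces. We write $\pi^k$ for the sum of $k$ copies of $\pi$, and $\pi^\infty$ for the sum of countably many. The left and right regular representations are $\la$ and $\rho$. The notation $T\colon\pi\to\sig$ means only that $T$ is a bounded operator between the underlying spaces.

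\begin{defn}
The \emph{defect} of $T\colon\pi\to\sig$ is
$$
D(T)=\sup_{g\in G}\|\sig(g)T\pi(g)^{-1}-T\|.
$$
We call $T$ \emph{invariant} if $D(T)=0$. We write $\pi\approx\sig$ if there are unitaries $\pi\to\sig$ of arbitrarily small defect.
\end{defn}

The defect is a seminorm, lower semicontinuous in the weak operator topology. It satisfies $D(T^*)=D(T)\le2\|T\|$ and $D(\bigoplus T_i)=\sup D(T_i)$, as well as
$$
D(ST)\le D(S)\|T\|+\|S\|D(T),\qquad D(T^{-1})\le\|T^{-1}\|^2D(T).
$$
So $\approx$ is an equivalence relation compatible with direct sums. It is also preserved by pulling back along a homomorphism, and by induction from a subgroup (let the unitary act on each fiber).

If $G_0\le G$ is amenable, the weakly closed convex hull of the $G_0$-orbit of $T$ contains a $G_0$-invariant operator $T_0$, and
\begin{equation}\label{average}
\|T_0-T\|\le D(T),\qquad\|T_0\|\le\|T\|,\qquad D(T_0)\le D(T).
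\end{equation}
If $T$ is a unitary of defect less than $1$, then $T_0$ is invertible. Hence for amenable groups $\approx$ is just unitary equivalence.

Now let $G$ be countable. Let $M=\la(G)'=\rho(G)''$, with trace $\tau(a)=\langle a\del_e,\del_e\rangle$ and center $\Zcal$. Since $\Zcal\subset\la(G)''$, it acts on every subrepresentation $\sig$ of $\la^\infty$. We denote by $\dim\sig$ the extended center valued trace of the projection onto $\sig$, normalized by $\dim\la=1$. It is countably additive and determines $\sig$ up to equivalence, and $\sig$ embeds in $\sig'$ if and only if $\dim\sig\le\dim\sig'$ (see \cite[Chapter V]{Ta}).

\begin{lem}\label{center}
\begin{enumerate}
\item For every operator $T$ between subrepresentations of $\la^\infty$ there is an operator $T_0$ which satisfies \eqref{average} and commutes with $\Zcal$.
\item If $G$ is non-amenable then $M$ is of type II$_1$. In particular, for $0<t\le1$ there is a subrepresentation $\la_t$ of $\la$ with $\dim\la_t=t$.
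\end{enumerate}
\end{lem}

\begin{proof}
(1) The union $G_0$ of the finite conjugacy classes is an amenable normal subgroup. The Fourier coefficients of an element of $\Zcal$ are constant on conjugacy classes, so $\Zcal\subset\la(G_0)''$. Average over $G_0$.

(2) Otherwise $c\la(G)''$ is finite of type I for some nonzero projection $c\in\Zcal$. It is then the range of a conditional expectation defined on $\Bcal(c\ell_2(G))$. Let $\psi$ be the composition of this expectation with a tracial state. Then $f\mapsto\psi(cfc)$ is an invariant mean on $\ell_\infty(G)$.
\end{proof}

\section{An almost invariant projection}\label{sec-proj}

In this section and the next, $G$ is countable and non-amenable unless stated otherwise. By Kesten's theorem \cite{Ke} there is a finite symmetric set $\Sigma\subset G$ with
$$
\Big\|\sum_{s\in\Sigma}\rho(s)\Big\|=\kappa|\Sigma|,\qquad\kappa<1.
$$
Note that $\kappa|\Sigma|\ge|\Sigma|^{1/2}>1$. Everything will depend on a large integer $\ell$. A quantity is \emph{negligible} if it decays exponentially as $\ell\to\infty$. Put
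$$
m=|\Sigma|^\ell,\qquad n=2m,\qquad r=\lceil\kappa^\ell m\rceil,\qquad k=\lceil\kappa^{\ell/2}m\rceil,
$$
and let $N$ be the largest power of $2$ not exceeding $k\ell^{-5}$. Then $r/k$, $k/n$ and $1/k$ are negligible, $\log n=O(\ell)$, and $r\le N$ for large $\ell$.

List the products of $\ell$ elements of $\Sigma$, with multiplicities, as $s_1,\dots,s_m$. Put $s_{-i}=s_i^{-1}$ and $\Omega=\{\pm1,\dots,\pm m\}$.

\begin{lem}\label{orient}
There are sets $I(x)\subset\Omega$, $x\in G$, of size at most $r$, such that for all $x\in G$ and $i\in\Omega$ exactly one of the relations $i\in I(x)$ and $-i\in I(xs_i)$ holds.
\end{lem}

\begin{proof}
Regard $(x,i)$, for $1\le i\le m$, as an edge with endpoints $x$ and $xs_i$. The number of edges with both endpoints in a finite set $C$ is
$$
\Big\langle\Big(\sum_{s\in\Sigma}\rho(s)\Big)^\ell1_C,1_C\Big\rangle\le r|C|.
$$
By Hall's marriage theorem we can assign to each edge one of its endpoints, using each vertex at most $r$ times. If $(x,i)$ is assigned $x$, put $i$ in $I(x)$. Otherwise put $-i$ in $I(xs_i)$.
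\end{proof}

For a $k\times\Omega$ matrix $v$, let $v_I$ be the submatrix with columns in $I$, and $v_{J,I}$ the one with rows in $J$ and columns in $I$. The next lemma is a form of the restricted isometry property of Gaussian matrices (compare \cite{CT}).

\begin{lem}\label{frame}
There is a $k\times\Omega$ matrix $v$ such that, uniformly over $|I|\le r$ and $|J|\le N$:
\begin{enumerate}
\item $\|\frac knvv^*-1\|$ is negligible;
\item $\|v_I^*v_I-1\|$ is negligible;
\item $\|v_{J,I}\|=O(\ell^{-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
For an $a\times b$ matrix of independent standard real Gaussians, $a\ge b$, all $b$ singular values are within $\sqrt b+t$ of $\sqrt a$ with probability at least $1-2e^{-t^2/2}$ \cite[Theorem II.13]{DS}. Let $\sqrt k\,v$ have independent standard Gaussian entries. Apply the estimate to its transpose with $t=\sqrt k$, to its at most $n^r$ submatrices of size $k\times r$ with $t=2\sqrt{r\log n}$, and to its at most $n^{2N}$ submatrices of size $N\times r$ with $t=3\sqrt{N\log n}$. The total probability of failure tends to $0$. The resulting bounds are $O(\sqrt{k/n})$, $O(\sqrt{r\ell/k})$ and $O(\sqrt{N\ell/k})$ respectively.
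\end{proof}

Call a vector of $\ell_2(G)\otimes\CC^k$ \emph{sparse} if it lies in $\ell_2(G)\otimes\CC^J$ for some set $J$ of at most $N$ coordinates. For a projection $P$ we write $P^\perp=1-P$.

\begin{thm}\label{thm-proj}
On $\la^k$ there are an invariant unitary $A$ and a projection $P$ of negligible defect such that, for some $\eta=O(\ell^{-2})$ and all sparse $\zeta$,
$$
\|P\zeta\|\le\eta\|\zeta\|,\qquad\|P^\perp A\zeta\|\le\eta\|\zeta\|.
$$
\end{thm}

\begin{proof}
Realize $\la^n$ on $\ell_2(G\times\Omega)$. Let $F$ be the invariant self-adjoint unitary given by $F\del_{(x,i)}=\del_{(xs_i,-i)}$. Let $Y$ be multiplication by the indicator function of $\{(x,i):i\in I(x)\}$. Lemma \ref{orient} says that $FYF=Y^\perp$. Put
$$
B=1\otimes v\colon\la^n\to\la^k,\qquad\beta=\sqrt{k/n},\qquad T=\beta BYFB^*.
$$
By Lemma \ref{frame}, the operators $\beta^2BB^*-1$ and $YB^*BY-Y$ have negligible norm. In particular $\beta\|B\|$ and $\|BY\|$ are bounded. We check three properties of $T$.

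First, $YF+FY=F$, so $T+T^*=\beta BFB^*$ is invariant.

Second, let $Y'$ be the conjugate of $Y$ by an element of $G$. It commutes with $Y$ and satisfies $FY'F=Y'^\perp$. Therefore
$$
(Y'-Y)F=Y'Y^\perp F-YY'^\perp F=Y'FY-YFY'.
$$
Hence $D(T)\le2\beta\|BY\|^2$, which is negligible.

Third, $T^*T=\beta^2BF(YB^*BY)FB^*$ differs negligibly from
$$
\beta^2BFYFB^*=\beta^2BB^*-\beta^2BYB^*,
$$
and hence from $1$.

It follows that $S=T(T^*T)^{-1/2}$ is an isometry, with $\|S-T\|$ and $D(S)$ negligible. Let $P=SS^*$. For sparse $\zeta$, Lemma \ref{frame}(3) gives $\|YB^*\zeta\|=O(\ell^{-2})\|\zeta\|$. Since $\|P\zeta\|=\|S^*\zeta\|$ and $T^*=\beta BFYB^*$, the first inequality follows.

By the relations $S^*S=1$ and $S^*P^\perp=0$, the operator $P^\perp(S+S^*)^jP^\perp$ vanishes for odd $j$, and equals $\frac1{a+1}\binom{2a}aP^\perp$ for $j=2a$. Thus
$$
P^\perp e^{it(S+S^*)}P^\perp=\sum_{a\ge0}\frac{(-1)^at^{2a}}{a!\,(a+1)!}\,P^\perp=\frac{\mathsf J_1(2t)}t\,P^\perp,
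$$
where $\mathsf J_1$ is the Bessel function. Let $2t_0$ be its first positive zero and put $A=e^{it_0(T+T^*)}$. This unitary is invariant, and $\|P^\perp AP^\perp\|\le2t_0\|S-T\|$ is negligible. The second inequality now follows from
$\|P^\perp A\zeta\|\le\|P^\perp AP^\perp\|\,\|\zeta\|+\|P\zeta\|$.
\end{proof}

\section{The regular representation and its multiples}\label{sec-reg}

The multiplicity $k$ in Theorem \ref{thm-proj} is exponential in $\ell$. We first compress $\la^k$ into a multiple of $\la$ which is only polynomial in $\ell$. The point is that this takes only $O(\ell)$ applications of $P$.

For an operator $T$ defined on $\la^k$ put
$$
\|T\|_2^2=\frac1k\sum_{a=1}^k\|T(\del_e\otimes e_a)\|^2.
$$
Then $\|T\|_2\le\|T\|$ and $\|ST\|_2\le\|S\|\,\|T\|_2$. On the commutant $M_k(M)$ this is the $2$-norm of the normalized trace, which we again denote by $\tau$.

\begin{lem}\label{compress}
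There are contractions $Z\colon\la^k\to\la^{\ell^7}$ of negligible defect with $\|Z\|_2\to1$ as $\ell\to\infty$.
\end{lem}

\begin{proof}
Let $z\in\TT^k$ be uniformly distributed, and let $\EE$ denote expectation. With $A,P,\eta$ from Theorem \ref{thm-proj}, put
$$
\Lambda=1\otimes\mathrm{diag}(z),\qquad U=A\Lambda.
$$
Both are invariant unitaries.

Let $\xi=\del_e\otimes e_a$ and $1\le j\le N$. The unit vector $\Lambda U^{j-1}\xi$ is a homogeneous polynomial of degree $j$ in $z$, and its $b$-th coordinate is divisible by $z_b$. A monomial of degree $j$ involves at most $N$ variables, so every coefficient of this polynomial is sparse. The same holds for $U^{-j}\xi=\Lambda^*(A^*U^{1-j}\xi)$ as a polynomial in $\bar z$, and $\xi$ itself is sparse. By Parseval's identity,
$$
\EE\|P^\perp U^j\|_2^2\le\eta^2\quad(1\le j\le N),\qquad
\EE\|PU^{-j}\|_2^2\le\eta^2\quad(0\le j\le N).
$$
Let $J_d=d^{-1/2}\sum_{j=1}^dU^j$. Polynomials which are homogeneous of different degrees are orthogonal, so for $d\le N$
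\begin{equation}\label{half}
\EE\|J_d\|_2^2=1,\qquad\EE\|P^\perp J_d\|_2^2\le\eta^2,\qquad\EE\|PU^{-d}J_d\|_2^2\le\eta^2.
\end{equation}

Now set
$$
\Theta_d=2^{-1/2}U^d(P+P^\perp U^{-d}).
$$
The two summands have orthogonal ranges, so $\Theta_d$ is a contraction. Also $D(\Theta_d)\le2D(P)$. From $J_{2d}=2^{-1/2}(1+U^d)J_d$ we get
$$
J_{2d}-\Theta_dJ_d=2^{-1/2}U^d(P^\perp+PU^{-d})J_d,
$$
so that $\EE\|J_{2d}-\Theta_dJ_d\|_2^2\le\eta^2$ by \eqref{half}. Since $J_1=U$, the contraction
$Z_0=\Theta_{N/2}\Theta_{N/4}\cdots\Theta_2\Theta_1U$ satisfies
\begin{equation}\label{Z0}
\big(\EE\|Z_0-J_N\|_2^2\big)^{1/2}\le\eta\log_2N=O(1/\ell).
\end{equation}
Its defect is at most $2D(P)\log_2N$, which is negligible.

Let $p$ be the spectral projection of $U$ for the arc $\{e^{it}:|t|\le\pi\ell/N\}$. The law of $U$ is unchanged when $U$ is multiplied by a scalar of modulus one. So the expected spectral distribution of $U$ is Lebesgue measure. Hence $\EE\tau(p)=\ell/N$ and
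$$
\EE\|p^\perp J_N\|_2^2=\frac1\pi\int_{\pi\ell/N}^\pi\frac{\sin^2(Nt/2)}{N\sin^2(t/2)}\,dt\le\frac1\ell.
$$
With \eqref{half} and \eqref{Z0} this gives $\EE(1-\|pZ_0\|_2^2)=O(1/\ell)$. The integrand is nonnegative. By Markov's inequality we can fix $z$ such that
$$
\|pZ_0\|_2^2=1-O(1/\ell),\qquad\tau(p)\le2\ell/N.
$$

The center valued dimension of the range of $p$ has trace $k\tau(p)\le4\ell^6$. Let $c\in\Zcal$ be the projection on which this dimension exceeds $\ell^7$. Then $\tau(c)\le4/\ell$. By Lemma \ref{center}(1) we have $\|cZ_0-Z_0c\|\le2D(Z_0)$, so
$$
\|cpZ_0\|_2\le\|cZ_0\|_2\le\tau(c)^{1/2}+2D(Z_0)\to0.
$$
There is an invariant partial isometry $w\colon\la^k\to\la^{\ell^7}$ with initial projection $c^\perp p$. Take $Z=wZ_0$.
\end{proof}

We can afford a polynomial loss in the defect, and this lets us reach any prescribed dimension.

\begin{lem}\label{small}
For $d\in\NN$ and $\ep>0$ there is an isometry
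$$
(E,R)\colon\la\to\la_{1/d}\oplus\la
$$
of defect less than $\ep$ such that $\|R\del_g\|<\ep$ for all $g\in G$.
\end{lem}

\begin{proof}
Identify $\la^{\ell^7}$ with $(\la_{1/d})^L$, where $L=d\ell^7$. The contraction $Z$ of Lemma \ref{compress} becomes an $L\times k$ matrix with entries $Z_{ba}\colon\la\to\la_{1/d}$. With independent uniform $w_{ba}\in\TT$, put
$$
W=\frac1{\sqrt k}\sum_{b,a}w_{ba}Z_{ba},\qquad C=\frac1k\sum_{b,a}Z_{ba}^*Z_{ba}.
$$
For each $b$, the operator $k^{-1/2}\sum_aw_{ba}Z_{ba}$ is obtained by multiplying $Z$ on both sides by invariant contractions. So $D(W)\le LD(Z)\to0$ as $\ell\to\infty$.

We have $0\le C\le1$ and $\langle C\del_e,\del_e\rangle=\|Z\|_2^2\to1$, whence $C\del_e\to\del_e$. Since $\sum_{a'}Z_{b'a'}Z_{b'a'}^*\le1$ for each $b'$, Parseval's identity gives
\begin{align*}
\EE\|(W^*W-C)\del_e\|^2
&=\frac1{k^2}\sum_{(b',a')\ne(b,a)}\|Z_{b'a'}^*Z_{ba}\del_e\|^2\\
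&\le\frac L{k^2}\sum_{b,a}\|Z_{ba}\del_e\|^2\le\frac Lk\to0.
\end{align*}
We may therefore choose the $w_{ba}$ so that $W^*W\del_e\to\del_e$.

On $\la_{1/d}\oplus\la$ consider the self-adjoint operator
$\widetilde W=\left(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\right)$
and its Cayley transform $2(1-i\widetilde W)^{-1}-1$. The latter is a unitary of defect at most $2D(W)$. Let $(E,R)$ be its restriction to the second summand. Then $R=(1+W^*W)^{-1}(1-W^*W)$, so $R\del_e\to0$. Finally, $\|R\del_g\|\le\|R\del_e\|+D(R)$. Take $\ell$ large.
\end{proof}

\begin{lem}\label{isometry}
For $d\in\NN$ there are isometries $\la^\infty\to\la_{1/d}$ of arbitrarily small defect.
\end{lem}

\begin{proof}
Write $\la_{1/d}\cong\bigoplus_{j\ge1}\sig_j$ with $\sig_j=\la_{1/(2^jd)}$, and enumerate $G$ as $g_1,g_2,\dots$. The contractions $R$ of Lemma \ref{small} tend strongly to $0$ with the parameter $\ep$ of that lemma. So, given $\ep>0$, we can choose successively isometries $(E_j,R_j)\colon\la\to\sig_j\oplus\la$ of defect less than $2^{-j}\ep$ such that
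$$
\|R_j\cdots R_1\del_{g_i}\|<1/j\qquad(i\le j).
$$
Composing the first $j$ of them gives an isometry
$$
(E_1,\ E_2R_1,\ \dots,\ E_jR_{j-1}\cdots R_1,\ R_j\cdots R_1)
$$
of defect less than $\ep$. Its last coordinate tends strongly to $0$. In the limit we obtain an isometry $\la\to\la_{1/d}$ of defect at most $\ep$.

As $d$ was arbitrary, there is such an isometry $\la\to\sig_j$ for each $j$. Take their direct sum.
\end{proof}

\begin{thm}\label{thm-reg}
Let $G$ be a countable non-amenable group. Then $\sig\approx\sig^\infty$ for every subrepresentation $\sig$ of $\la^\infty$.
\end{thm}

\begin{proof}
Let $0<\ep<1$. Apply Lemma \ref{center}(1) to an isometry $\la^\infty\to\la_{1/d}$ of defect at most $\ep$. The resulting $T_0$ satisfies $1-\ep\le|T_0|\le1$. Its polar part $S_d$ is thus an isometry within $\ep$ of $T_0$. It commutes with $\Zcal$ and has defect at most $3\ep$.

Choose orthogonal projections $c_d\in\Zcal$, $d\in\NN$, whose sum is the support of $\dim\sig$, such that $\dim\sig\ge1/d$ on $c_d$. Then $c_d\sig^\infty$ embeds in $c_d\la^\infty$, which $S_d$ maps into $c_d\la_{1/d}$, which embeds in $c_d\sig$. Summing over $d$ we get an isometry $S\colon\sig^\infty\to\sig$ with $D(S)\le3\ep$.

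We finish by Pe\l czy\'nski's decomposition method \cite{Pe}. Let $w\colon\sig^\infty\oplus\sig^\infty\to\sig^\infty$ be an invariant unitary. Then
$$
u(\xi,\xi')=(1-SS^*)\xi+Sw(S^*\xi,\xi')
$$
defines a unitary from $\sig\oplus\sig^\infty\cong\sig^\infty$ onto $\sig$, with $D(u)\le4D(S)$.
\end{proof}

\begin{cor}
A discrete group is non-amenable if and only if $\la\approx\la\oplus\la$.
\end{cor}

\begin{proof}
A non-amenable group has a countable non-amenable subgroup. Apply Theorem \ref{thm-reg} to $\la$ and $\la^2$ for this subgroup, and induce. For an amenable group the relation would give $\la\cong\la^2$, which is impossible since the commutant of $\la$ is finite.
\end{proof}

\section{Irreducible representations near the regular one}\label{sec-irr}

Let $Q$ be a countable non-amenable ICC group, so that $M=\la(Q)'$ is a II$_1$ factor. A nonzero subrepresentation $\sig$ of $\la^\infty$ now has $\sig^\infty\cong\la^\infty$. By Theorem \ref{thm-reg},
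\begin{equation}\label{all}
\sig\approx\la\qquad\text{for every nonzero subrepresentation $\sig$ of $\la^\infty$.}
\end{equation}

Fix a separable infinite dimensional Hilbert space $H$. Let $\Xcal$ be the set of representations $\pi$ of $Q$ on $H$ with $\pi\approx\la$, with the metric $\sup_q\|\pi(q)-\pi'(q)\|$. This space is complete, and the set $\Ocal$ of representations equivalent to $\la$ is dense in it. In particular, each $\pi\in\Xcal$ is weakly contained in $\la$, and its matrix coefficients vanish at infinity. A property is \emph{generic} if it holds on a dense $G_\del$ subset of $\Xcal$. A \emph{partition} is a finite family of nonzero projections with sum $1$.

To treat uncountable groups later, we must control more than the commutant.

\begin{defn}
Let $\phi\colon K\to K'$ be an isomorphism between subgroups of $Q$. We denote by $\Ical(\pi,\phi)$ the set of operators $T$ such that $T\pi(h)=\pi(\phi(h))T$ for $h\in K$, and
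$$
\sum_{q\in Q/K}\pi(q)T^*T\pi(q)^*\le1,\qquad\sum_{q\in Q/K'}\pi(q)TT^*\pi(q)^*\le1.
$$
\end{defn}

These operators are contractions, and $\Ical(\pi,\id_Q)$ is the unit ball of the commutant. If $w,w'\colon\pi\to\sig$ are invariant contractions, then $w'\Ical(\pi,\phi)w^*\subset\Ical(\sig,\phi)$.

\begin{lem}\label{closed}
Suppose that $\pi_n\to\pi$ in $\Xcal$, and that $T_n\in\Ical(\pi_n,\phi_n)$ converge weakly to $T$. Assume either that $\phi_n=\phi$ for all $n$, or that $\phi_n=\id_{K_n}$ and $\phi=\id_K$ with $K_n\to K$ in $\{0,1\}^Q$. Then $T\in\Ical(\pi,\phi)$.
\end{lem}

\begin{proof}
Each $h\in K$ is eventually in the domain of $\phi_n$, so the intertwining relation passes to the limit. Finitely many elements $q_i$ in distinct cosets of $K$ are eventually in distinct cosets of that domain. Hence
$$
\sum_i\|T\pi(q_i)^*\xi\|^2\le\liminf_n\sum_i\|T_n\pi_n(q_i)^*\xi\|^2\le\|\xi\|^2.
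$$
The same argument applies to $T^*$.
\end{proof}

Let $\Hcal_\phi$ be the Hilbert space of matrices $f$ on $Q\times Q$ which satisfy $f(\phi(h)x,hy)=f(x,y)$ for $h\in K$, and are square summable over the set of $K$-orbits. Thus
$$
\|f\|^2=\sum_{y\in K\backslash Q}\|f(\cdot,y)\|_{\ell_2}^2=\sum_{x\in K'\backslash Q}\|f(x,\cdot)\|_{\ell_2}^2.
$$
These two formulas show that matrix multiplication makes $\Hcal_\phi$ a Hilbert $M$-bimodule. For $T\in\Ical(\la,\phi)$ the matrix $\widehat T(x,y)=\langle T\del_y,\del_x\rangle$ lies in $\Hcal_\phi$. Indeed, $\|\widehat T\|^2$ is the trace of either sum in the definition of $\Ical(\la,\phi)$, so $\|\widehat T\|\le1$. If $T=Tp$ or $T=pT$ for a projection $p\in M$, then one of these sums is at most $p$. In that case
\begin{equation}\label{tiny}
\max(\|T\del_x\|,\|T^*\del_x\|)\le\|\widehat T\|\le\tau(p)^{1/2}\qquad(x\in Q).
\end{equation}

\begin{lem}\label{split}
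Let $\pi\in\Xcal$ be equivalent to a subrepresentation of $\la^\infty$, and let $p_1,\dots,p_m$ be a partition in its commutant. There is a sequence $\pi_n\to\pi$ in $\Xcal$ with the following property. For any $\phi_n$ and any $T_n\in\Ical(\pi_n,\phi_n)$, every weak cluster point of $(T_n)$ commutes with all the $p_i$.
\end{lem}

\begin{proof}
Let $(\xi_s)$ be a dense sequence in $H$, and fix $n$. By \eqref{all}, for any $0<t_i\le1$ there is a representation $\sig_i\cong\la_{t_i}$ on $p_iH$ within $1/n$ of $\pi|_{p_iH}$. We choose $t_i$ and $\sig_i$ successively for $i=1,\dots,m$, together with invariant isometries $w_i\colon\sig_i\to\la$, and put $\pi_n=\bigoplus\sig_i$. By \eqref{all}, $\pi_n\in\Xcal$.

Let $j<i$ and $T\in\Ical(\pi_n,\phi)$. The estimate \eqref{tiny} applies to $w_ip_iTw_j^*$ and $w_jp_jTw_i^*$, with the bound $t_i^{1/2}$, whatever $\phi$ and the later choices may be. The vectors $w_jp_j\xi_s$ are already fixed when we choose $t_i$. Approximating them by finitely supported vectors, we see that a small enough $t_i$ guarantees
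$$
\|p_iTp_j\xi_s\|<1/n,\qquad\|p_iT^*p_j\xi_s\|<1/n\qquad(j<i,\ s\le n).
$$
With these choices $p_iT_np_j\to0$ weakly whenever $i\ne j$.
\end{proof}

\begin{thm}\label{thm-ICC}
A generic $\pi\in\Xcal$ is irreducible. The regular representation of a nontrivial countable group is a uniform limit of irreducible representations if and only if the group is non-amenable and ICC.
\end{thm}

\begin{proof}
For unit vectors $\xi,\xi'\in H$ put $\omega(T)=\langle T\xi,\xi\rangle-\langle T\xi',\xi'\rangle$. For $\ep>0$ let
$$
\Ucal=\{\pi\in\Xcal:|\omega(T)|<\ep\text{ for all }T\in\Ical(\pi,\id_Q)\}.
$$
This set is open, by Lemma \ref{closed} and the weak compactness of the unit ball. Let $\xi,\xi'$ run over a countable dense subset of the sphere, and $\ep$ over the numbers $1/n$. A representation lying in all the resulting sets has scalar commutant. So it suffices to show that every point of $\Ocal$ is in the closure of $\Ucal$. Identify $H$ with $\ell_2(Q)$ so that this point is $\la$.

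On $M$ we have $\omega=\tau(h\,\cdot)$, where $h\in L^1(M)$ is self-adjoint and $\tau(h)=0$. Approximate $h$ by a linear combination $h'$ of the members of a partition into projections of equal trace, so that $\|h-h'\|_1<\ep$ and $\tau(h')=0$. Since $M$ is a factor, $h'$ is a diagonal matrix in a unital subalgebra $M_m(\CC)\subset M$. Let $p_1,\dots,p_m\in M_m(\CC)$ be the projections onto the vectors of the Fourier basis. Then $p_ih'p_i=0$. Hence a contraction $T\in M$ commuting with the $p_i$ has $\tau(h'T)=0$, and so $|\omega(T)|<\ep$. By Lemma \ref{closed}, the sequence $\pi_n\to\la$ of Lemma \ref{split} is eventually in $\Ucal$.

This proves the first assertion and the ``if'' part of the second. For a nontrivial amenable group, every representation at distance less than $1$ from $\la$ is equivalent to $\la$, hence reducible. If $C\ne\{e\}$ is a finite conjugacy class, then $\sum_{g\in C}\pi(g)$ is scalar for irreducible $\pi$, but not for $\pi=\la$.
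\end{proof}

The next two lemmas are needed only for uncountable groups. The first is a version of Popa's local quantization argument \cite{Po}, and its proof is recalled in Section \ref{App}. A vector $\zeta$ in a bimodule is \emph{central} if $a\zeta=\zeta a$ for all $a\in M$.

\begin{lem}\label{popa}
Let $\Hcal$ be a Hilbert bimodule over a II$_1$ factor $M$, with no nonzero central vector. For $\zeta\in\Hcal$ and $\ep>0$ there is a partition $\Pcal$ in $M$ with $\|\sum_{p\in\Pcal}p\zeta p\|<\ep$.
\end{lem}

We say that $\phi$ is \emph{virtually inner} if its domain contains a finite index subgroup of $Q$ on which it agrees with an inner automorphism of $Q$.

\begin{lem}\label{generic}
If $Q$ is finitely generated, a generic $\pi\in\Xcal$ has the following properties.
\begin{enumerate}
\item $\Ical(\pi,\id_K)=\{0\}$ for every subgroup $K$ of infinite index.
\item $\Ical(\pi,\phi)=\{0\}$ for every isomorphism $\phi$ between finite index subgroups which is not virtually inner.
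\end{enumerate}
\end{lem}

\begin{proof}
Finite index subgroups of $Q$ are finitely generated. Therefore the subgroups of infinite index form a compact subset of $\{0,1\}^Q$, and only countably many $\phi$ occur in (2). Let $\Fcal$ be either the compact family of all $\id_K$ in (1), or a single $\phi$ as in (2). For unit vectors $\xi,\xi'$ and $\ep>0$ the set
$$
\Ucal=\{\pi\in\Xcal:|\langle T\xi,\xi'\rangle|<7\ep\text{ for all }\phi\in\Fcal,\ T\in\Ical(\pi,\phi)\}
$$
is open by Lemma \ref{closed}. As before, it suffices to identify $H$ with $\ell_2(Q)$ in an arbitrary way and to show that $\la\in\overline\Ucal$.

\emph{Step 1: choice of partitions.}
For $\phi\in\Fcal$, no nonzero $f\in\Hcal_\phi$ commutes with $\rho(Q)$. Indeed, such an $f$ satisfies $f(xq,yq)=f(x,y)$. If $f(x,y)\ne0$, then by square summability the $K$-orbit of $(x,y)$ is fixed by all $q$ in a finite index subgroup. For these $q$ we get $yqy^{-1}\in K$ and $\phi(yqy^{-1})=xqx^{-1}$. So $\phi$ would be virtually inner, which no member of $\Fcal$ is.

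Choose finitely supported unit vectors $\xi_0,\xi_0'$ within $\ep$ of $\xi,\xi'$. Define $\zeta_\phi\in\Hcal_\phi$ by
$\langle f,\zeta_\phi\rangle=\sum_{x,y}f(x,y)\xi_0(y)\overline{\xi_0'(x)}$. For a partition $\Pcal$ in $M$ put
$$
F_\Pcal(\phi)=\Big\|\sum_{p\in\Pcal}p\zeta_\phi p\Big\|=\Big(\sum_{p\in\Pcal}\langle p\zeta_\phi,\zeta_\phi p\rangle\Big)^{1/2}.
$$
If $T\in\Ical(\la,\phi)$ commutes with $\Pcal$, then $\widehat T=\sum p\widehat Tp$, and so
\begin{equation}\label{FP}
|\langle T\xi_0,\xi_0'\rangle|=|\langle\widehat T,\zeta_\phi\rangle|\le F_\Pcal(\phi).
\end{equation}

The function $F_\Pcal$ is continuous on $\Fcal$. To see this, note that $\langle a\zeta_\phi,\zeta_\phi b\rangle$ is locally constant in $\phi$ when $a,b$ are in the linear span of $\rho(Q)$. Moreover, for $a\in M$ both $\|a\zeta_\phi\|$ and $\|\zeta_\phi a\|$ are at most $\tau(a^*a)^{1/2}\|\xi_0\|_{\ell_1}\|\xi_0'\|_{\ell_1}$. Hence $F_\Pcal^2$ is a uniform limit of locally constant functions.

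For a probability measure $\mu$ on $\Fcal$, the bimodule $\int^\oplus\Hcal_\phi\,d\mu(\phi)$ has no nonzero central vector, since almost every component of one would commute with $\rho(Q)$. Lemma \ref{popa} gives $\inf_\Pcal\int F_\Pcal\,d\mu=0$. As this holds for every $\mu$, the Hahn--Banach theorem in $C(\Fcal)$ provides partitions $\Pcal_1,\dots,\Pcal_m$ and convex weights $c_\nu$ with
\begin{equation}\label{convex}
\sum_{\nu=1}^mc_\nu F_{\Pcal_\nu}(\phi)<\ep\qquad\text{for all }\phi\in\Fcal.
\end{equation}

\emph{Step 2: the perturbation.}
Define $J\colon\la\to\la^m$ by $J\zeta=(\sqrt{c_\nu}\,\zeta)_\nu$. Pick a nonzero projection $p\in M$ with $\|p\xi_0\|,\|p\xi_0'\|<\ep$. The invariant subspaces $p^\perp H$ and $Jp^\perp H$ have nonzero complements. By \eqref{all}, the restriction of $J$ to $p^\perp H$ extends to unitaries $u\colon\la\to\la^m$ of arbitrarily small defect. They satisfy
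$$
\|u\xi-J\xi_0\|\le3\ep,\qquad\|u\xi'-J\xi_0'\|\le3\ep.
$$
The representation $\pi=u^*\la^mu$ is within $D(u)$ of $\la$, so it suffices to show that $\pi\in\overline\Ucal$.

Consider the partition of $\la^m$ which is $\Pcal_\nu$ on the $\nu$-th summand. If $\phi\in\Fcal$ and $T\in\Ical(\la^m,\phi)$ commutes with it, then $T=\bigoplus T_\nu$, with $T_\nu\in\Ical(\la,\phi)$ commuting with $\Pcal_\nu$. By \eqref{FP} and \eqref{convex} we have $|\langle TJ\xi_0,J\xi_0'\rangle|<\ep$. Hence $|\langle Tu\xi,u\xi'\rangle|<7\ep$. Transport the partition by $u$ and apply Lemma \ref{split}. By Lemma \ref{closed} and compactness, the resulting sequence $\pi_n\to\pi$ is eventually in $\Ucal$.
\end{proof}

\begin{lem}\label{family}
Let $\Xcal_0$ be a dense $G_\del$ subset of $\Xcal$, and let $\Phi$ be a countable set of isomorphisms between finite index subgroups, containing $\id_Q$. There are irreducible $\pi_s\in\Xcal_0$, $s\in\{0,1\}^\NN$, such that for $s\ne t$ and $\phi\colon K\to K'$ in $\Phi$ there is no nonzero intertwiner from $\pi_s|_K$ to $\pi_t\circ\phi$.
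\end{lem}

\begin{proof}
By Theorem \ref{thm-ICC} we may assume that $\Xcal_0$ consists of irreducible representations. By weak compactness, as above, the pairs $(\sig,\pi)$ with no nonzero intertwiner $\sig|_K\to\pi\circ\phi$ for any $\phi\in\Phi$ form a $G_\del$ subset of $\Xcal^2$. It contains the dense set $\Xcal_0\times\Ocal$. Otherwise Frobenius reciprocity would embed an irreducible $\sig$ in $\Ind_K^Q(\la\circ\phi)$. This is a multiple of $\la$, and has no irreducible subrepresentation as $M$ is of type II$_1$.

Intersect this set with $\Xcal_0^2$, and write the result as a decreasing intersection of dense open sets $\Ucal_n$. Following Mycielski \cite{My}, choose inductively closed balls $B_w$, $w\in\{0,1\}^n$, of positive radius less than $1/n$, nested along initial segments, with $B_w\times B_{w'}\subset\Ucal_n$ for $w\ne w'$. Let $\pi_s$ be the common point of the balls along $s$.
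\end{proof}

\begin{rmk}
Theorem \ref{thm-ICC} fails for uncountable groups. Let $G_0$ be the direct sum of uncountably many copies of the finitary symmetric group of $\NN$, and consider the non-amenable ICC group $F_2\times G_0$. As $G_0$ is amenable, a representation $\pi$ at distance less than $1$ from $\la$ agrees with $\la$ on $G_0$ after conjugation. Then $\pi(F_2)\subset\Bcal(\ell_2(F_2))\bar\otimes\rho(G_0)''$, and the Fourier expansions of these operators involve only countably many summands of $G_0$. Right translations from any other summand commute with $\pi$, so $\pi$ is reducible.
\end{rmk}

\section{Counterexamples for every non-amenable group}\label{sec-CE}

The quotient of a non-amenable group by its amenable radical is non-amenable. It is also ICC, because its finite conjugacy classes form an amenable normal subgroup. For countable groups this reduces our problem to Section \ref{sec-irr}. In general we induce from a suitable subgroup, using a variant of Mackey's irreducibility argument \cite{Ma}.

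Let $G$ be any non-amenable group. Choose a finitely generated non-amenable subgroup $G_0$, and let $Q$ be its quotient by the amenable radical. By Zorn's lemma the quotient map extends to a homomorphism
$$
\theta\colon L\to Q,\qquad G_0\le L\le G,
$$
which cannot be extended to a larger subgroup of $G$.

\begin{lem}\label{maximal}
Let $g\in G$ and $q\in Q$. Suppose that there is a subgroup $L_0$ such that $L_0$ and $gL_0g^{-1}$ are finite index subgroups of $L$, and
$\theta(glg^{-1})=q\theta(l)q^{-1}$ for all $l\in L_0$. Then $g\in L$.
\end{lem}

\begin{proof}
The pairs $(g,q)$ with this property form a subgroup of $G\times Q$ containing the graph of $\theta$. As $Q$ is ICC, its finite index subgroups have trivial centralizer, so $g$ determines $q$. This subgroup is therefore the graph of an extension of $\theta$. By maximality it is the graph of $\theta$.
\end{proof}

Let $\Xcal_0$ be a dense $G_\del$ set on which the conclusions of Lemma \ref{generic} hold, and let $\Phi$ consist of all isomorphisms between finite index subgroups of $Q$. Lemma \ref{family} gives a family $(\pi_s)$. For $\pi\in\Xcal$ put $\tilde\pi=\Ind_L^G(\pi\circ\theta)$.

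\begin{lem}\label{induced}
The representations $\tilde\pi_s$ are irreducible and pairwise inequivalent.
\end{lem}

\begin{proof}
Let $\sig=\pi_s$ and $\pi=\pi_t$, and let $X\colon\tilde\sig\to\tilde\pi$ be a nonzero invariant contraction. Denote by $\iota$ the inclusion of $H$ as the fiber over the coset $L$, in either induced space. Put
$$
T_g=\iota^*\tilde\pi(g)X\iota=\iota^*X\tilde\sig(g)\iota.
$$
These operators determine $X$. Take any $g$ with $T=T_g\ne0$. Let
$$
L_g=L\cap g^{-1}Lg,\qquad K=\theta(L_g),\qquad K'=\theta(gL_gg^{-1}).
$$
Then
\begin{equation}\label{mackey}
T\sig(\theta(l))=\pi(\theta(glg^{-1}))T\qquad(l\in L_g).
\end{equation}
For $l\in L$ we have $\sig(\theta(l))T^*T\sig(\theta(l))^*=\iota^*X^*E_lX\iota$, where $E_l$ is the projection onto the fiber over $lg^{-1}L$. These cosets are distinct as $l$ runs over $L/L_g$, so
\begin{equation}\label{sum}
\sum_{l\in L/L_g}\sig(\theta(l))T^*T\sig(\theta(l))^*\le1.
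\end{equation}
The map $L/L_g\to Q/K$ is onto, so $|T|\in\Ical(\sig,\id_K)$. By Lemma \ref{generic}(1), $K$ has finite index. The terms of \eqref{sum} are nonzero, and constant along the fibers of this map. So the fibers are finite and $[L:L_g]<\infty$. Symmetrically, $|T^*|\in\Ical(\pi,\id_{K'})$, and the indices $[Q:K']$ and $[L:gL_gg^{-1}]$ are finite.

Consider the subgroup
$$
\Delta=\{(\theta(l),\theta(glg^{-1})):l\in L_g\}\le K\times K'.
$$
The group $\{h:(h,e)\in\Delta\}$ is normal in $K$, and by \eqref{mackey} it fixes the range of $T^*$ pointwise. The coefficients of $\sig$ vanish at infinity, so this group is finite. Its elements then have finite conjugacy classes in $Q$, so it is trivial. The same holds with the coordinates exchanged. Thus $\Delta$ is the graph of an isomorphism $\phi\colon K\to K'$, and $T$ intertwines $\sig|_K$ with $\pi\circ\phi$.

By the choice of the family, $s=t$. Now $T\in\Ical(\pi,\phi)$, so $\phi$ is virtually inner by Lemma \ref{generic}(2). Lemma \ref{maximal} gives $g\in L$. We have shown that $T_g=0$ for $g\notin L$, which means that $X\iota=\iota T_e$. Since $\pi$ is irreducible, $T_e$ is a scalar, and hence so is $X$.
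\end{proof}

\begin{thm}\label{thm-main}
Let $G$ be a non-amenable discrete group. There are a Hilbert space $H$ and pairwise inequivalent irreducible representations $\pi_s$, $s\in\{0,1\}^\NN$, of $G$ on $H$ such that
$$
\pi_s\approx\pi_t\approx\pi_s\oplus\pi_s\approx\pi_s^\infty\qquad\text{for all }s,t.
$$
If $G$ is countable, $H$ can be taken separable and the $\pi_s$ weakly contained in the regular representation.

Let $V$ be the space of trace class operators on $H$, and let $G$ act on $V^*=\Bcal(H)$ by $gT=\pi_s(g)T\pi_t(g)^{-1}$. This is the dual of an isometric action on $V$, and:
\begin{enumerate}
\item If $s\ne t$, the only fixed point is $0$. Yet for every $\del>0$ there is a unitary $\al$ with $\|g\al-\al\|\le\del$ for all $g\in G$.
\item If $s=t$, the fixed points are the scalars. Yet for every $\del>0$ there is a self-adjoint unitary $\al$, at distance $1$ from the scalars, with $\|g\al-\al\|\le\del$ for all $g\in G$.
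\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{all}, the displayed relations hold for any two members of $\Xcal$. They are preserved by pulling back and by induction. So the representations of Lemma \ref{induced}, realized on a common space, are as required.

For countable $G$, let $Q$ instead be the quotient of $G$ itself by its amenable radical. Apply Lemma \ref{family} with $\Phi=\{\id_Q\}$ and pull back. The resulting representations are weakly contained in $\ell_2(Q)$. As the radical is amenable, they are weakly contained in the regular representation of $G$.

The descriptions of the fixed points are Schur's lemma, and the rest of (1) restates $\pi_s\approx\pi_t$. For (2), take a unitary $u\colon\pi_s\to\pi_s\oplus\pi_s$ with $D(u)\le\del/2$, and put $\al=u^*(1\oplus-1)u$. Then $D(\al)\le\del$. The spectrum of $\al$ is $\{1,-1\}$, so its distance from the scalars is $1$.
\end{proof}

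\begin{cor}
For a discrete group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is amenable.
\item Question \ref{q-KY} has a positive answer for every isometric linear action of $G$.
\item Question \ref{q-Schur} has a positive answer for every irreducible representation of $G$.
\item Any two irreducible representations of $G$ with $\pi\approx\sig$ are equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
If $G$ is amenable, the weak$^*$ closed convex hull of every orbit in $V^*$ contains a fixed point. This gives (2), and also (3) and (4), as in \eqref{average}. If $G$ is not amenable, Theorem \ref{thm-main} contradicts each of (2), (3) and (4).
\end{proof}

\begin{rmk}
The distance $1$ in Theorem \ref{thm-main} is the largest possible for a unit vector, since $0$ is always fixed. By Example \ref{exa-PGL}, one cannot ask that the approximate Schur lemma fail for all irreducible representations of a non-amenable group, even among those weakly contained in the regular representation.
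\end{rmk}

\section{Appendix: A proof of Lemma \ref{popa}}\label{App}

Let $p\in M$ be a nonzero projection. We first check that the $pMp$-bimodule $p\Hcal p$ has no nonzero central vector. Choose partial isometries $w_1=p,w_2,\dots,w_m$ in $M$ with $w_j^*w_j\le p$ and $\sum w_jw_j^*=1$. If $\xi\in p\Hcal p$ is central for $pMp$, then for $a\in M$
$$
a\sum_jw_j\xi w_j^*=\sum_{i,j}w_i(w_i^*aw_j)\xi w_j^*=\sum_{i,j}w_i\xi(w_i^*aw_j)w_j^*=\sum_iw_i\xi w_i^*a.
$$
So $\sum w_j\xi w_j^*=0$, and compressing by $p$ gives $\xi=0$.

Now let $0\ne\xi\in p\Hcal p$. Consider the closed convex hull of the vectors $u\xi u^*$, with $u$ unitary in $pMp$. Its vector of least norm is central for $pMp$, hence zero. So some $u$ satisfies $\mathrm{Re}\langle u\xi u^*,\xi\rangle<\frac12\|\xi\|^2$, that is, $\|u\xi u^*-\xi\|>\|\xi\|$. By norm approximation we may assume that $u$ has finite spectrum, with spectral projections $e_j$. The vector $\xi'=\sum e_j\xi e_j$ commutes with $u$ and is orthogonal to $\xi-\xi'$. Therefore $\|\xi\|<2\|\xi-\xi'\|$, and $\|\xi'\|^2\le\frac34\|\xi\|^2$.

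Given a partition $\Pcal$, apply this to each nonzero vector among the mutually orthogonal $p\zeta p$, $p\in\Pcal$. We obtain a refinement for which $\|\sum p\zeta p\|^2$ is at most $3/4$ of its previous value. Iteration proves the lemma. \qed

\end{document}
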